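\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\wisc}{\mathbf{WISC}}
\newcommand{\desc}{\mathtt{the}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tm}{\operatorname{Tm}}
\newcommand{\inst}[1]{\langle #1 \rangle}

\title{$W$-Types with Reductions as Term Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Swan's theorem that a polynomial with
  reductions in a $\Pi W$-pretopos has an initial algebra whenever it
  has a $2$-cover base, and so always under the weak choice axiom
  $\wisc$.

  The usual construction of an initial algebra, as terms modulo
  provable equality, fails here because a family of equivalence
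  classes need not have a family of representatives. We will show that
  the representatives exist once the terms include a partial operation
  that returns \emph{the common value} of its arguments. The usual
  construction then goes through.

  Changing one rule in the proof gives free algebras for infinitary
  varieties in every $\Pi W$-pretopos that satisfies $\wisc$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The standard way to build the type generated by some operations and
equations is to form all terms and identify those that are provably
equal. To apply an operation to equivalence classes, one picks a
representative of each argument. When there are infinitely many
arguments this uses the axiom of choice. The difficulty is real: Blass
showed, relative to large cardinals, that $\mathbf{ZF}$ does not prove
that every infinitary equational theory has an initial algebra
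\cite[Section 9]{blass}.

In \cite{swan}, Swan introduced \emph{$W$-types with reductions}, where
each equation identifies a term $\sup(y, \alpha)$ with one of its
arguments $\alpha(x)$. He used them to carry out the small object
argument in categories without infinite colimits, such as
realizability toposes. His main theorem constructs them in any
$\Pi W$-pretopos satisfying $\wisc$, or more generally from a
\emph{$2$-cover base} for the arities. His method is to replace each
arity by a family of its covers. An operation then has one version for
each cover, and much of the proof is spent reconciling the versions.

We will reprove the theorem, under the same hypotheses, leaving the
operations and their arities as they are. We instead add a term former
$\desc$, which takes an inhabited family of equal terms to their common
value. A weak choice axiom gives \emph{several} representatives for
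each class in a family, and $\desc$ combines them into \emph{one}. So
every family of classes has a family of representatives, and the
operations descend to the quotient for the usual reason. Two different
covers are never compared.

The result appears as theorem \ref{thm:main}. Since the argument makes
almost no use of the shape of the equations, it also proves a
conjecture from \cite[Section 9.1]{swan} on free algebras for
varieties, as we will see in section \ref{sec:varieties}. Earlier
constructions, and what we take from them, are discussed in section
\ref{sec:conclusion}.

\subsection{On the Internal Language}
\label{sec:internal}

Throughout, $\catc$ is a $\Pi W$-pretopos, that is, a locally cartesian
closed pretopos with $W$-types \cite{moerdijkpalmgren}. We reason in its
internal language \cite{maietti}, which has dependent sums and
products, finite disjoint sums, intuitionistic first order logic, unique
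choice and effective quotients. We use no universes or power objects.

We regard an object $T$ of $\catc/Z$ as a family $(T_z)_{z \in Z}$, and
call $z$ the \emph{sort} of the elements of $T_z$. \emph{Functions
between sorted types are always required to preserve sorts.} A
\emph{partial map} $U \rightharpoonup T$ is a map to $T$ from a
subobject of $U$. An equation between values of partial maps includes
the assertion that they are defined.

\section{$W$-Types with Reductions}
\label{sec:definition}

A \emph{polynomial} over $Z$ is a diagram
\[
  Z \xleftarrow{\ h\ } X \xrightarrow{\ f\ } Y \xrightarrow{\ g\ } Z .
\]
We call $y \in Y$ a \emph{constructor} of sort $g(y)$. Its \emph{arity}
is the fibre $X_y$ of $f$, sorted by $h$. The associated endofunctor
$F = \Sigma_g \Pi_f h^\ast$ of $\catc/Z$ is given by
\[
  F(T) = \{ (y, \beta) \mid y \in Y,\ \beta \colon X_y \to T \}.
\]
Maps of $F$-algebras will be called \emph{homomorphisms}. The only
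existence result that we import is the following.

\begin{theorem}[Gambino and Hyland \cite{gambinohyland}]
  In a locally cartesian closed category with $W$-types, the
  endofunctor of every polynomial has an initial algebra, called its
  \emph{dependent $W$-type}.
\end{theorem}

As for any initial algebra, the structure map is an isomorphism
(Lambek's lemma), and a subobject closed under the constructors is the
whole object (induction).

\begin{definition}[Swan \cite{swan}]
  A \emph{polynomial with reductions} is a polynomial together with a
  map $k \colon R \to X$ such that $gfk = hk$. Its \emph{pointed
  polynomial endofunctor} $P$ sends $T$ to the pushout of
  \[
    F(T) \longleftarrow
    \{ (r, \beta) \mid r \in R,\ \beta \colon X_{fk(r)} \to T \}
    \longrightarrow T ,
  \]
  where the two maps send $(r, \beta)$ to $(fk(r), \beta)$ and to
  $\beta(k(r))$. The point is the inclusion $T \to P(T)$. An initial
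  algebra for this pointed endofunctor is a \emph{$W$-type with
  reductions}.
\end{definition}

We say that $y$ \emph{reduces at} $x \in X_y$ if $x$ is in the image of
$k$. In that case $x$ and $y$ have the same sort. A $P$-algebra
structure on $T$ is a retraction of the point. By the universal
property of the pushout, this is the same as an $F$-algebra structure
$c \colon F(T) \to T$ such that
\begin{equation}
  \label{eq:reduction}
  c(y, \beta) = \beta(x) \qquad \text{whenever $y$ reduces at $x$},
\end{equation}
and the maps of $P$-algebras are the homomorphisms. We use this
description from now on.

\section{Constructing $W$-Types with Reductions in $\Pi W$-Pretoposes}
\label{sec:construction}

\subsection{Review of Cover Bases and $\wisc$}

We recall the hypothesis of the theorem, writing the covering and
collection squares of \cite{vdberg,swan} in the internal language.

\begin{definition}
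  A \emph{cover base} for a family $(N_p)_{p \in \Phi}$ consists of
  types $I_p$ and surjections $q_i \colon A_i \twoheadrightarrow N_p$,
  for $p \in \Phi$ and $i \in I_p$, with the following
  \emph{collection} property. For any $p$ and any family
  $(E_n)_{n \in N_p}$ of inhabited types, which may depend on further
  parameters, there exist $i \in I_p$ and an element of
  $\Pi_{a \in A_i} E_{q_i(a)}$.

  The axiom $\wisc$ says that every family has a cover base.
\end{definition}

Since parameters are allowed, a cover base for $(N_p)_{p \in \Phi}$
gives one for its reindexing along any map $\Phi' \to \Phi$. Cover bases
for families over $\Phi$ and $\Phi'$ give one for the combined family
over $\Phi + \Phi'$, by cases. For the constant families $1$ and $2$,
the identity is a cover base.

\begin{definition}
  A \emph{$2$-cover base} for $f \colon X \to Y$ is a cover base
  $(I_y, A_i, q_i)$ for $(X_y)_{y \in Y}$, together with a cover base
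  for the family of pullbacks $A_i \times_{X_y} A_{i'}$, indexed by
  $y \in Y$ and $i, i' \in I_y$.
\end{definition}

\subsection{Inductive Definitions and Partial Recursion}

We need two general facts about $W$-types. Neither involves equations.

A \emph{family of rules} on an object $U$ is a family
$(N_p)_{p \in \Phi}$ together with, for each $p$, a \emph{conclusion}
$u_p \in U$ and \emph{premises} $u_{p,n} \in U$ for $n \in N_p$. A
subobject of $U$ is \emph{closed} if it contains the conclusion of each
rule whose premises it contains. The first lemma follows Van den Berg
and Moerdijk \cite[Section 2]{vdbergmoerdijk}.

\begin{lemma}
  \label{lem:least}
  If $(N_p)_{p \in \Phi}$ has a cover base, then $U$ has a least closed
  subobject.
\end{lemma}

\begin{proof}
  Let $D$ be the dependent $W$-type over $U$ with a constructor of sort
  $u_p$ for each $p \in \Phi$ and $i \in I_p$, whose arity is $A_i$,
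  with $a \in A_i$ of sort $u_{p, q_i(a)}$. Let $L$ be the image of
  $D \to U$.

  If the premises of $p$ lie in $L$, then collection gives $i \in I_p$
  and an element of $\Pi_{a \in A_i} D_{u_{p, q_i(a)}}$, so
  $u_p \in L$. Hence $L$ is closed. Since each $q_i$ is surjective, any
  closed subobject of $U$ is an algebra for this polynomial. It
  therefore receives a map from $D$ over $U$, and so contains $L$.
\end{proof}

The second lemma says that terms can be evaluated in a partial algebra.
It uses no choice, and is a general form of the evaluation relation in
\cite[Section 3.2]{swan}.

\begin{lemma}
  \label{lem:partial}
  Let $G$ be the endofunctor of a polynomial over $Z$ with constructors
  $b$ of arity $M_b$. Let $W$ be its dependent $W$-type, with elements
  written $b(\alpha)$. For each partial map
  $o \colon G(T) \rightharpoonup T$ over $Z$ there is a partial map
  $\ev \colon W \rightharpoonup T$ over $Z$ such that
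  \[
    \ev(b(\alpha)) = o(b, \ev \circ \alpha)
  \]
  whenever $\ev \circ \alpha$ is total and the right hand side is
  defined.
\end{lemma}

\begin{proof}
  Let $S$ be the following dependent $W$-type over $W \times_Z T$. It
  has a constructor of sort $(b(\alpha), o(b, \beta))$ for each $b$,
  $\alpha \colon M_b \to W$ and $\beta \colon M_b \to T$ such that
  $o(b, \beta)$ is defined. The arity is $M_b$, with $m \in M_b$ of
  sort $(\alpha(m), \beta(m))$. Write $S_w$ for the fibres of
  $S \to W$, and $\pi$ for the map $S \to T$. Lambek's lemma for $S$ and
  $W$ gives
  \[
    S_{b(\alpha)} \cong
    \{ s \in \Pi_{m \in M_b} S_{\alpha(m)} \mid
       o(b, \pi \circ s) \text{ is defined} \},
  \]
  and $\pi$ sends the element corresponding to $s$ to
  $o(b, \pi \circ s)$. By induction on $w$, any two elements of $S_w$
  are equal. So $S \to W$ is monic, and we take $\ev$ to be $\pi$.
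\end{proof}

\subsection{Construction of the Initial Algebras}

Fix a polynomial with reductions and a $2$-cover base for $f$. We sort
$A_i$ by $h \circ q_i$. For $x \in X_y$ we write $A_{i,x}$ for the fibre
of $q_i$ over $x$, which is inhabited, and $\gamma_x$ for the
restriction to $A_{i,x}$ of a function $\gamma$ on $A_i$.

\subsubsection{Outline of the Construction}

Given equivalence classes of terms $\beta(x)$ for $x \in X_y$,
collection provides terms $\gamma(a)$ for $a \in A_i$, where $\gamma(a)$
represents $\beta(q_i(a))$. We add a term to stand for the common value
of the family $\gamma_x$. This term is a function of $x$, so it gives the
representatives that we need.

Such a term has no meaning unless its arguments are equal. We therefore
generate only a partial equivalence relation, and keep the terms that
are related to themselves. Every algebra interprets the new terms
partially, by taking the value of a constant function, and this will
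give initiality.

\subsubsection{The Underlying Object}

Let $W$ be the dependent $W$-type over $Z$ with the following two kinds
of element.
\begin{enumerate}
\item For $y \in Y$ and $\alpha \colon X_y \to W$, a term
  $\sup(y, \alpha)$ of sort $g(y)$.
\item For $y \in Y$, $i \in I_y$, $x \in X_y$ and
  $\delta \colon A_{i,x} \to W$, a term $\desc(i, x, \delta)$ of sort
  $h(x)$.
\end{enumerate}
In particular $(W, \sup)$ is an $F$-algebra.

Let ${\sim} \subseteq W \times_Z W$ be the least symmetric and
transitive relation closed under the rules below, for all
$\alpha, \alpha' \colon X_y \to W$ and $\gamma \colon A_i \to W$.
\begin{description}
\item[(Cong)] If $\alpha(x) \sim \alpha'(x)$ for all $x \in X_y$, then
  $\sup(y, \alpha) \sim \sup(y, \alpha')$.
\item[(Red)] If $\alpha(x) \sim \alpha(x)$ for all $x \in X_y$, then
  $\sup(y, \alpha) \sim \alpha(x_0)$ for each $x_0$ at which $y$
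  reduces.
\item[(The)] If $\gamma(a) \sim \gamma(a')$ for all
  $(a, a') \in A_i \times_{X_y} A_i$, then
  $\desc(i, x, \gamma_x) \sim \gamma(a_0)$ for each $x \in X_y$ and
  $a_0 \in A_{i,x}$.
\end{description}
The premises of symmetry, transitivity and these three rules are
indexed by $1$, $2$, $X_y$, $X_y$ and $A_i \times_{X_y} A_i$
respectively. All of these families have cover bases, so $\sim$ exists
by lemma \ref{lem:least}.

Put
\[
  W' := \{ w \in W \mid w \sim w \}, \qquad Q := W'/{\sim} .
\]
By symmetry and transitivity, $w \sim w'$ implies $w, w' \in W'$. By
(Cong), $W'$ is a subalgebra of $(W, \sup)$. We write $[w]$ for the
class of $w \in W'$, and $[\alpha]$ for the function
$x \mapsto [\alpha(x)]$.

\subsubsection{The Algebra Structure}

The next lemma is the purpose of $\desc$.

\begin{lemma}
  \label{lem:lift}
  Every $\beta \colon X_y \to Q$ is equal to $[\alpha]$ for some
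  $\alpha \colon X_y \to W'$.
\end{lemma}

\begin{proof}
  Collection gives $i \in I_y$ and $\gamma \colon A_i \to W'$ with
  $[\gamma(a)] = \beta(q_i(a))$ for all $a$. Since quotients are
  effective, $\gamma$ satisfies the premises of (The). Put
  $\alpha(x) := \desc(i, x, \gamma_x)$. For each $x$ there exists
  $a \in A_{i,x}$, and then $\alpha(x) \sim \gamma(a)$. Hence
  $\alpha(x) \in W'$ and $[\alpha(x)] = \beta(x)$.
\end{proof}

\begin{lemma}
  \label{lem:algebra}
  There is a $P$-algebra structure $d$ on $Q$ such that
  $d(y, [\alpha]) = [\sup(y, \alpha)]$ for all
  $\alpha \colon X_y \to W'$.
\end{lemma}

\begin{proof}
  The map $F(W') \to F(Q)$ is surjective by lemma \ref{lem:lift}, and
  $[\sup(y, \alpha)]$ is constant on its fibres by (Cong). So the
  equation defines $d$. It satisfies \eqref{eq:reduction} by (Red).
\end{proof}

\subsubsection{Proof of Initiality}

Let $(T, c)$ be a $P$-algebra.

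\begin{lemma}
  \label{lem:existence}
  There is a homomorphism $Q \to T$.
\end{lemma}

\begin{proof}
  Interpret $\sup$ in $T$ by $c$. Interpret $\desc(i, x, -)$ by the
  partial operation that sends a constant function $A_{i,x} \to T$ to
  its value, which is unique because $A_{i,x}$ is inhabited. Lemma
  \ref{lem:partial} gives $\ev \colon W \rightharpoonup T$ such that
  \begin{align}
    \ev(\sup(y, \alpha)) &= c(y, \ev \circ \alpha)
      && \text{if $\ev \circ \alpha$ is total,} \label{eq:evsup} \\
    \ev(\desc(i, x, \delta)) &= t
      && \text{if $\ev(\delta(a)) = t$ for all $a \in A_{i,x}$.}
      \label{eq:evthe}
  \end{align}
  Consider the relation ``$\ev(w)$ and $\ev(w')$ are defined and
  equal''. It is symmetric and transitive. It is closed under (Cong) by
  \eqref{eq:evsup}, under (Red) by \eqref{eq:evsup} and
  \eqref{eq:reduction}, and under (The) by \eqref{eq:evthe} with
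  $t = \ev(\gamma(a_0))$. So it contains $\sim$.

  Thus $\ev$ is defined on $W'$ and induces $\varphi \colon Q \to T$
  with $\varphi([w]) = \ev(w)$. For $\alpha \colon X_y \to W'$ we have
  \[
    \varphi(d(y, [\alpha])) = \ev(\sup(y, \alpha))
    = c(y, \varphi \circ [\alpha]),
  \]
  so $\varphi$ is a homomorphism by lemma \ref{lem:lift}.
\end{proof}

\begin{lemma}
  \label{lem:uniqueness}
  Any two homomorphisms $\varphi, \psi \colon Q \to T$ are equal.
\end{lemma}

\begin{proof}
  Let $V := \{ w \in W' \mid \varphi([w]) = \psi([w]) \}$. This is a
  subalgebra of $(W, \sup)$ and a union of equivalence classes. The
  restriction of $\sim$ to $V$ is symmetric and transitive. To see that
  it is closed under the other rules, it suffices to find one side of
  each conclusion in $V$. For (Cong) we use that $V$ is a subalgebra.
  For (Red) and (The), the right hand side of the conclusion occurs in a
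  premise. Hence the restriction is all of $\sim$, and $V = W'$.
\end{proof}

This completes the proof of Swan's theorem.

\begin{theorem}
  \label{thm:main}
  Let $\catc$ be a $\Pi W$-pretopos.
  \begin{enumerate}
  \item For any polynomial with reductions $(f, g, h, k)$ and any
    $2$-cover base for $f$, the algebra $(Q, d)$ is initial for the
    pointed polynomial endofunctor.
  \item If $\catc$ satisfies $\wisc$, then it has all $W$-types with
    reductions.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The first part is lemmas \ref{lem:algebra}, \ref{lem:existence} and
  \ref{lem:uniqueness}. For the second, two applications of $\wisc$ give
  a $2$-cover base for $f$.
\end{proof}

\section{Free Algebras for Varieties}
\label{sec:varieties}

This section is not needed for theorem \ref{thm:main}. It shows that the
same proof handles arbitrary equations.

Fix a polynomial over $Z$ with endofunctor $F$, and a family
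$(X_e)_{e \in E}$ of sorted types of \emph{variables}. Let $\tm(X_e)$ be
the type of terms built from the constructors in $Y$ and the variables
in $X_e$. These types form a dependent $W$-type over $E \times Z$. For an
$F$-algebra $T$ and $\rho \colon X_e \to T$, the value
$u\inst{\rho} \in T$ of $u \in \tm(X_e)$ is defined by recursion on $u$.
By induction on $u$, every homomorphism $\varphi$ satisfies
$\varphi(u\inst{\rho}) = u\inst{\varphi \circ \rho}$.

Suppose that for each $e \in E$ we are given $u_e, v_e \in \tm(X_e)$ of
the same sort. The corresponding \emph{variety} is the category of
$F$-algebras $T$ in which, internally,
$u_e\inst{\rho} = v_e\inst{\rho}$ for all $e \in E$ and
$\rho \colon X_e \to T$.

\begin{theorem}
  \label{thm:varieties}
  In a $\Pi W$-pretopos satisfying $\wisc$, every variety has a free
  algebra on every object of $\catc/Z$.
\end{theorem}

\begin{proof}
  Generators can be added as constructors of empty arity, so it suffices
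  to construct an initial algebra. Take a $2$-cover base for the combined
  family $(X_p)_{p \in Y + E}$. Define $W$, $\sim$ and $Q$ as before,
  with $\sup$ and (Cong) for $y \in Y$, with $\desc$ and (The) for all
  $p \in Y + E$, and with (Red) replaced by the following rule for
  $\rho \colon X_e \to W$.
  \begin{description}
  \item[(Eq)] If $\rho(x) \sim \rho(x)$ for all $x \in X_e$, then
    $u_e\inst{\rho} \sim v_e\inst{\rho}$.
  \end{description}
  Lemma \ref{lem:least} still applies, and lemma \ref{lem:lift} now holds
  for every $X_p$. It remains to replace the three steps that mention
  (Red).

  In lemma \ref{lem:algebra}, any map $X_e \to Q$ is $[\rho]$ for some
  $\rho \colon X_e \to W'$. The maps $W' \to W$ and $W' \to Q$ are
  homomorphisms, so (Eq) shows that $u_e$ and $v_e$ have the same value
  at $[\rho]$. Hence $Q$ lies in the variety.

  In lemma \ref{lem:existence}, let $T$ lie in the variety. By
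  \eqref{eq:evsup}, the domain of $\ev$ is a subalgebra of $W$ on which
  $\ev$ is a homomorphism. So if $\ev \circ \rho$ is total, then
  \[
    \ev(u_e\inst{\rho}) = u_e\inst{\ev \circ \rho}
    = v_e\inst{\ev \circ \rho} = \ev(v_e\inst{\rho}),
  \]
  which gives closure under (Eq).

  In lemma \ref{lem:uniqueness}, if $\rho$ takes values in the subalgebra
  $V$, then $u_e\inst{\rho} \in V$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\subsection{Comparison With Swan's Construction}

The closest earlier work is \cite[Section 3]{swan}. We take from it the
two levels of cover base, the use of a partial equivalence relation on a
$W$-type, and the partial evaluation map.

The terms in \cite{swan} have the form $\mathtt{cons}(y, i, \alpha)$,
with $\alpha$ defined on a cover $A_i$ of $X_y$. Equality is given by an
explicit type of witnesses, one of whose constructors compares terms
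built on two covers $A_i$ and $A_{i'}$. Three arguments are then needed.
Symmetry is proved by induction on witnesses, choosing new covers along
the way. The algebra structure is shown not to depend on the cover.
Finally, initiality is proved by another induction on witnesses, in
which a function on $X_y$ is reassembled from its presentations on two
covers.

In the proof above, lemma \ref{lem:least} makes explicit witnesses
unnecessary, and symmetry is just a rule. The constructor $\desc$ removes
the comparison of covers. Since $\sup$ keeps its original arity, the
ordinary congruence rule gives the algebra structure, and the soundness
of each rule is immediate from \eqref{eq:reduction}, \eqref{eq:evsup} and
\eqref{eq:evthe}. In particular, we use the second cover base only for
$i = i'$.

\subsection{Other Approaches to the Construction of Initial Algebras}

Fiore, Pitts and Steenkamp \cite{fps} construct initial algebras for
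indexed infinitary equational theories, which include reductions, in
toposes with a natural number object and universes satisfying $\wisc$.
They take a colimit of approximations defined by well founded recursion
over a type of sizes. Pitts and Steenkamp \cite{pittssteenkamp} give a
constructive version of Ad\'amek's theorem by a related method, and Van
den Berg \cite{vdbergordinals} extends it to pointed endofunctors on
cocomplete categories, using constructive ordinals. These arguments
define a diagram of objects by transfinite recursion, using universes or
cocompleteness, and a $\Pi W$-pretopos need not have either. The
conjecture proved in theorem \ref{thm:varieties}, which Swan traces to a
question of Simpson recorded in \cite{vdberg}, is the counterpart for
$\Pi W$-pretoposes of the main result of \cite{fps}.

Term models with a partial equivalence relation are a familiar way to
obtain free partial algebras; see Palmgren and Vickers
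\cite{palmgrenvickers} for finitary theories. The operation $\desc$ is a
restricted form of the description operator in Scott's logic of partial
elements \cite{scott}. What we have added is the observation that, in the
presence of a cover base, this operation supplies the representatives
that an infinitary term model would otherwise get from the axiom of
choice.

\end{document}
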